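\documentclass{elsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\begin{frontmatter}

\title{General Localized Solution and Dromion Resolution for Mel'nikov Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known dromions of the Mel'nikov equation form special families built from finitely many eigenfunctions. We show that every smooth solution which decreases rapidly in $x$ arises from a solution of the KP-I equation through a linear Fredholm equation. Every smooth localized profile, of any shape and size, is the initial short wave of a global solution. When the long wave has an $N$-soliton boundary value, we determine all uniformly regular solutions which stay localized. If the soliton velocities are distinct, we also prove that an arbitrary initial profile resolves into at most $N$ induced dromions.
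\end{abstract}

\end{frontmatter}

\section{Introduction}
Dromions are exponentially localized waves of (2+1) dimensional soliton equations, held in place by the ghost solitons of a second field. For the Davey--Stewartson I equation they were first found as special solutions \cite{BLMP}. Fokas and Santini \cite{FS} then explained their importance by showing that suitable boundaries make an arbitrary initial disturbance decompose into dromions. For most other systems with dromions, only the first of these two steps has been taken.

\subsection{Mel'nikov Equation}
We take the second step for Mel'nikov's model \cite{M83} of a real long wave $u$ coupled to a complex short wave $\chi$,
\begin{equation}\label{mel}
3u_{tt}-[u_y+(3u^2+u_{xx}+8\kappa|\chi|^2)_x]_x=0,\qquad
i\chi_t=\chi_{xx}+u\chi ,
\end{equation}
with $\kappa=\pm1$. Senthil Kumar, Radha and Lakshmanan \cite{SRL} obtained its (1,1) dromion and its induced dromions. These have a single sech profile in $x$, and their attempt to include two spectral parameters forced the two to coincide.

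Larger explicit families are known. Mel'nikov \cite{M89} described the interaction, decay and fusion of any number of solitary waves of nonconstant velocity. Solutions with arbitrary functions also follow from deformed binary Darboux transformations \cite{CDM} and from Cauchy matrices \cite{TZ}, and finite-gap backgrounds are treated in \cite{GT}. The closest work to ours is \cite{CDM}. It dresses a KP solution with finite matrices, and observes that this can be inverted for the class of solutions obeying certain additional nonlinear equations. To our knowledge, none of these works describes all localized solutions or treats arbitrary initial data.

Here we obtain the general solution (Theorem 1) and solve the initial-boundary value problem for data of any size (Theorems 2 and 3). We then classify the solutions which stay localized (Theorem 4), and show that the induced dromions of \cite{SRL} are the long time limits of general solutions (Theorem 5). The tools are triangular factorization \cite{GK} and the dressing method \cite{ZS}. Fredholm determinants for the source-free KP equation appear in \cite{PS}, and the view of the source as a squared eigenfunction flow is well known \cite{O}.

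\section{Operator Structure Analysis of Mel'nikov Equation}
We rewrite Eq.~\eqref{mel} as
\begin{subequations}\label{sys}
\begin{gather}
v_x=u_t,\qquad u_y+u_{xxx}+6uu_x+8\kappa(|\chi|^2)_x=3v_t,\label{sysa}\\
i\chi_t=\chi_{xx}+u\chi .\label{sysb}
\end{gather}
\end{subequations}
A function is called \emph{$x$-localized} if it depends smoothly on its other variables with values in the Schwartz space $\mathcal S(\mathbb R_x)$. By a \emph{solution} we mean a solution of \eqref{sys} on $\mathbb R^3$ with the following properties: $\chi$ is $x$-localized, and $u,v$ are real, smooth, and bounded with all derivatives for $x\in\mathbb R$ and $(y,t)$ in compact sets. Every $x$-localized pair $u,\chi$ satisfying \eqref{mel} is included, with $v=\int_{-\infty}^xu_t$. Solutions with $\chi=0$ are called \emph{KP-I solutions}.

The $L^2$ norm $\|\cdot\|$ and the Sobolev spaces $H^k$ refer to $x$. A bar denotes complex conjugation, a star the adjoint, and $W^{-*}=(W^*)^{-1}$. The operator $fg^*$ has the kernel $f(x)\bar g(z)$. We write $\partial=\partial_x$ and $\partial^{-1}=\int_{-\infty}^x$.

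(i) \emph{The linear problem.} Put
\begin{equation}\label{lax}
L=\partial^2+u,\quad A=-4\partial^3-6u\partial-3u_x-3iv,\quad
B=A+4\kappa R,
\end{equation}
where $R=\chi\partial^{-1}\bar\chi$. Then $A^*=-A$ and $B+B^*=4\kappa\chi\chi^*$. Expanding the commutators, and using \eqref{sysb} in the second line, we get
\begin{align*}
[A,L]+iA_t&=-u_{xxx}-6uu_x+3v_t+6i(v_x-u_t)\partial+3i(v_x-u_t)_x,\\
[R,L]+iR_t&=-2(|\chi|^2)_x .
\end{align*}
Hence, given \eqref{sysb}, Eqs.~\eqref{sysa} are equivalent to
\begin{equation}\label{zc}
[\partial_y-B,\;i\partial_t-L]=-u_y+[B,L]+iB_t=0 .
\end{equation}

Let $X^n$ be the space with norm $\sum_{2j+k\le2n}\|x^j\partial^kf\|$. This norm controls the commutators of $L$ and $A$ with each $x^j\partial^k$ occurring in it. The same holds for $H^k$, and $R^*$ is bounded on these spaces. The standard energy method therefore solves
\[
i\psi_t=L\psi,\qquad \psi_y=A\psi,\qquad \psi_y=-B^*\psi
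\]
uniquely, in both directions, in $H^k$, $X^n$ and $\mathcal S$. In $\mathcal S$ the dependence on parameters is smooth. The first two evolutions are unitary in $L^2$.

(ii) \emph{Triangular factorization} (cf.~\cite{GK}). Let $K$ be a Hermitian Hilbert--Schmidt operator with $M=I+K\ge c>0$, and let $P_z$ be the projection on $L^2(z,\infty)$. Then
\begin{equation}\label{res}
(I+KP_z)^{-1}=I-KP_z(P_zMP_z)^{-1}P_z
\end{equation}
is bounded uniformly in $z$, the inner inverse being taken on $L^2(z,\infty)$. So
\begin{equation}\label{glm}
(I+KP_z)\gamma(\cdot,z)=-K(\cdot,z)
\end{equation}
defines a Hilbert--Schmidt kernel $\gamma$. By the resolvent identity, $\gamma$ is a Lipschitz function of $K$ in that norm, on bounded sets with $c$ fixed.

Let $\gamma_-$ and $\gamma_+$ be the parts of $\gamma(x,z)$ with $z<x$ (lower) and $z>x$ (upper). Eq.~\eqref{glm} says $M(I+\gamma_-)=I-\gamma_+$. Thus $(I+\gamma_-)^*M(I+\gamma_-)-I$ is both Hermitian and upper, and so vanishes. In particular $I+\gamma_-$ is injective, hence invertible. Calling its inverse $W$, we have
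\begin{equation}\label{fac}
M=W^*W,\quad W^{-1}=I+\gamma_-,\quad W^*=I-\gamma_+,\quad \gamma=-KW^{-1}.
\end{equation}
The factor is unique. For another such factor $W_1$, the operator $W_1W^{-1}=(WW_1^{-1})^*$ differs from $I$ by a kernel which is both lower and upper.

Suppose that $K$ is a Schwartz kernel depending smoothly on parameters. Then \eqref{res} is bounded on each $X^n$, uniformly in $z$. The shift $x\to x+z$ fixes the domain of integration in \eqref{glm} and shows that $\gamma$ is smooth. Each derivative of $\gamma$ in $z$ or the parameters solves \eqref{glm} with a right side made of derivatives of $K$ and lower derivatives of $\gamma$. By induction $\gamma$ is a Schwartz kernel, as smooth in the parameters as $K$. The usual formula for the endpoint derivative of a Fredholm determinant gives
\begin{equation}\label{F}
\gamma(x,x)=\partial_x\ln F,\qquad F=\det(I+P_xKP_x)>0 .
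\end{equation}

(iii) \emph{Dressing} (cf.~\cite{ZS}). Consider sums of a differential operator, whose coefficients are bounded with all derivatives, and a Volterra operator
\[
Vf=\int_{-\infty}^xw(x,z)f(z)\,dz ,
\]
with $w$ of Schwartz class on $z\le x$. Integration by parts shows that these sums form an algebra. It also shows that, modulo Volterra terms and with $\omega(x)=w(x,x)$,
\[
[V,\partial^2]=-2\omega_x,\qquad [V,\partial^3]=-3\omega_x\partial+(\text{a Schwartz function}).
\]
A symmetric or skew-symmetric element of the algebra has no Volterra part, because its kernel vanishes for $z>x$ and hence also for $z<x$.

For the factor $W$ in \eqref{fac} we have $\omega=-\partial_x\ln F$. Conjugation by $W$ turns $i\partial_t-L$ and $\partial_y-B$ into $i\partial_t-L'$ and $\partial_y-B'$, where
\[
L'=(WL+iW_t)W^{-1},\qquad B'=(WB+W_y)W^{-1}.
\]
With $u'=u+2\partial_x^2\ln F$ we find, modulo Volterra terms,
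\begin{equation}\label{top}
L'=\partial^2+u',\qquad B'=A-6(u'-u)\partial+(\text{a Schwartz function}).
\end{equation}
Directly from the definitions and $M=W^*W$,
\begin{subequations}\label{sym}
\begin{align}
W^*(L'-L'^*)W&=iM_t-[L,M],\label{syma}\\
W^*(B'+B'^*)W&=M_y+MB+B^*M .\label{symb}
\end{align}
\end{subequations}

\section{Linearization of Mel'nikov Equation and Localized Solutions}
Let $(u_0,v_0)$ be a KP-I solution with operators $L_0,A_0$, and let $U(y,s)$ be the propagator of $\psi_y=A_0\psi$. Take any $x$-localized solution $\phi$ of the linear equation $i\phi_t=L_0\phi$. Its dependence on $y$ at $t=0$ is free. Define
\begin{equation}\label{K}
\phi^s=U(y,s)\phi(\cdot,s,t),\qquad K=4\kappa\int_0^y\phi^s(\phi^s)^*\,ds .
\end{equation}
By \eqref{zc}, $(i\partial_t-L_0)\phi^s$ solves $\psi_y=A_0\psi$. It vanishes at $y=s$, hence everywhere. So $M=I+K$ satisfies
\begin{equation}\label{Meq}
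iM_t=[L_0,M],\qquad M_y=[A_0,M]+4\kappa\phi\phi^*,\qquad M|_{y=0}=I .
\end{equation}
In particular its spectrum is independent of $t$. We call $\phi$ \emph{admissible} if $M>0$ for all $y$.

For admissible $\phi$, factorize $M=W^*W$ and put $\chi^s=W^{-*}\phi^s$ and $\chi=\chi^y=W^{-*}\phi$. Eq.~\eqref{fac} gives
\begin{equation}\label{gam}
\gamma(x,z)=-4\kappa\int_0^y\phi^s(x)\overline{\chi^s(z)}\,ds .
\end{equation}
The relations $\chi^r=(I+\gamma_-^*)\phi^r$ and $\phi^r=(I-\gamma_+)\chi^r$ then read
\begin{subequations}
\begin{align}
\chi^r+4\kappa\int_0^y\chi^s\,\Omega(s,r)\,ds&=\phi^r,
&\Omega(s,r)&=\int_x^\infty\overline{\phi^s}\phi^r\,dx',\label{I}\\
\phi^r-4\kappa\int_0^y\phi^s\,\Theta(s,r)\,ds&=\chi^r,
&\Theta(s,r)&=\int_x^\infty\overline{\chi^s}\chi^r\,dx'.\label{II}
\end{align}
\end{subequations}
At each point $(x,y,t)$, Eq.~\eqref{I} is a linear Fredholm equation in $r$. Its determinant is $F>0$, by $\det(I+ST)=\det(I+TS)$. Both $\Omega$ and $\Theta$ are bounded uniformly in $x$ and $t$, locally uniformly in $y$.

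We shall also use the following observation:
\begin{equation}\label{boot}
\{\phi^s\}\text{ is bounded in }H^k\iff\{\chi^s\}\text{ is bounded in }H^k .
\end{equation}
Here $s$ runs between $0$ and $y$, and the bounds depend only on each other, on $y$ and on the $L^2$ bounds. Indeed, let the $\phi^s$ be bounded in $H^k$, $k\ge1$. Then \eqref{II} bounds $\chi^r$ in $L^\infty$. If the $\chi^r$ are bounded in $H^{j-1}\cap L^\infty$ with $j\le k$, then $\Theta_x$ is bounded in $H^{j-1}$. So $\Theta$ is a bounded multiplier of $H^j$, and \eqref{II} bounds $\chi^r$ in $H^j$. The converse follows in the same way from \eqref{I}.

Now dress $L_0,A_0$ with $W$, and call the results $L,B$. By \eqref{sym} and \eqref{Meq}, $L$ is symmetric and $B+B^*=4\kappa\chi\chi^*$. Hence $B-4\kappa\chi\partial^{-1}\bar\chi$ is skew-symmetric, and neither it nor $L$ has a Volterra part. By \eqref{top} and skew-symmetry, $L$ and $B$ have the form \eqref{lax} with real $u,v$, and $v-v_0$ is $x$-localized.

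Since $M$ commutes with $i\partial_t-L_0$, the function $\chi=WM^{-1}\phi$ satisfies \eqref{sysb}. Conjugation preserves \eqref{zc}, so \eqref{sysa} holds as well. We have obtained the solution
\begin{equation}\label{sol}
u=u_0+2\partial_x^2\ln F,\qquad v=v_0+2\partial_x\partial_t\ln F,\qquad \chi=\chi^y ,
\end{equation}
where the formula for $v$ follows from $(v-v_0)_x=(u-u_0)_t$.

Conversely, let $(u,v,\chi)$ be any solution, and let $Y(y,s)$ be the propagator of $\psi_y=-B^*\psi$. Define
\begin{equation}\label{inv}
\chi^s=Y(y,s)\chi(\cdot,s,t),\qquad \tilde M=I-4\kappa\int_0^y\chi^s(\chi^s)^*\,ds .
\end{equation}
The adjoint of \eqref{zc} gives $i\chi^s_t=L\chi^s$, so $i\tilde M_t=[L,\tilde M]$. From $B+B^*=4\kappa\chi\chi^*$ we get
\begin{equation}\label{Mt}
\tilde M_y+\tilde MB+B^*\tilde M=0,\qquad \tilde M|_{y=0}=I .
\end{equation}
Therefore $\tilde M=Y(y,0)Y(y,0)^*$ is \emph{automatically positive}, and it factorizes as $\tilde W^*\tilde W$.

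Dress $L,B$ with $\tilde W$. By \eqref{sym} the results $L_0,A_0$ are symmetric and skew-symmetric respectively. By (iii) and \eqref{zc} they belong to a KP-I solution $(u_0,v_0)$. Put $W=\tilde W^{-1}$ and $\phi=W^*\chi=\tilde W\tilde M^{-1}\chi$, so that $i\phi_t=L_0\phi$. Applied to $W$ and $A_0$, Eq.~\eqref{symb} shows that $M=W^*W$ obeys the last two relations in \eqref{Meq}. By Duhamel's formula $M-I$ is the operator \eqref{K}. So $\phi$ is admissible, and by uniqueness of the factor, \eqref{sol} returns the given solution.

If the given solution was itself produced by \eqref{sol} with a factor $W$, then $W^{-*}W^{-1}$ satisfies \eqref{Mt} by \eqref{symb}. Thus $\tilde W=W^{-1}$ and we recover the original data. The two definitions of $\chi^s$ agree, because $W^{-*}$ intertwines $\partial_y-A_0$ with $\partial_y+B^*$. We have proved the following.

\medskip\noindent
\textbf{Theorem 1.} \emph{Eqs.~\eqref{I} and \eqref{sol} define a bijection from the KP-I solutions $(u_0,v_0)$ equipped with an admissible $\phi$ onto the set of all solutions of \eqref{sys}.}
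\medskip

We call $(u_0,v_0)$ the \emph{background}. It agrees with $(u,v)$ on $y=0$.

Next fix a background and any $x$-localized function $\chi_0(x,y)$, and put $m(y)=\|\chi_0(\cdot,y)\|^2$. We look for $\phi$ such that $\chi=\chi_0$ at $t=0$. It is enough to work at $t=0$, where the condition is $\phi=W^*\chi_0$. For $\hat M=U(0,y)MU(y,0)$ this becomes the ordinary differential equation
\begin{equation}\label{ode}
\hat M_y=4\kappa\,\hat\phi\hat\phi^*,\qquad \hat\phi=U(0,y)W^*\chi_0(\cdot,y),\qquad \hat M(0)=I,
\end{equation}
in which $W$ is the factor of $U(y,0)\hat MU(0,y)$.

By (ii), the right side is continuous in $y$ and locally Lipschitz in the Hilbert--Schmidt norm while $\hat M>0$. So \eqref{ode} has a unique local solution. Moreover
\[
\hat\phi^*\hat M^{-1}\hat\phi=\|W^{-*}\phi\|^2=m ,
\]
and the Cauchy--Schwarz inequality gives $\hat\phi\hat\phi^*\le m\hat M$. Hence
\begin{equation}\label{apr}
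e^{-4|\int_0^ym|}\le\hat M\le e^{4|\int_0^ym|}.
\end{equation}
The Hilbert--Schmidt norm of $\hat M_y$ is $4\|\hat\phi\|^2\le4m\,e^{4|\int_0^ym|}$. The solution therefore exists and stays positive for all $y$, whatever the sign of $\kappa$.

It remains to show that $\phi$ is $x$-localized. Eq.~\eqref{II} with $r=y$ reads
\[
\phi(y)=\chi_0(y)+4\kappa\int_0^y\Theta(s,y)\,U(y,s)\phi(s)\,ds .
\]
We regard this as a linear Volterra equation with $\Theta$ known. Suppose that $\phi$ is locally bounded in $H^k$, as it is for $k=0$. By \eqref{boot}, so is $\Theta_x(s,y)=-\overline{\chi^s}\chi_0$. The Neumann series then converges in $H^{k+1}$, and its sum is $\phi$ by uniqueness in $L^2$.

Thus all $x$-derivatives of $\Theta$ are bounded, and the series converges in every $X^n$. So $\phi$ is locally bounded in $\mathcal S$ and continuous in $L^2$, hence continuous in $\mathcal S$. If $\phi$ is $C^n$ in $y$, then $K$ and $\phi=W^*\chi_0$ are $C^{n+1}$. Extending $\phi$ by $i\phi_t=L_0\phi$, we obtain our second result.

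\medskip\noindent
\textbf{Theorem 2.} \emph{For either sign of $\kappa$, every KP-I solution and every $x$-localized $\chi_0(x,y)$, there is exactly one solution on $\mathbb R^3$ with that background and with $\chi(x,y,0)=\chi_0(x,y)$.}
\medskip

In particular $\chi_0$ may be any function which decays exponentially in the plane together with its derivatives. Since $\|\chi(\cdot,y,t)\|^2=m(y)$ for all $t$, its localization in $y$ persists.

\subsection{Dromions}
We now supply $N\ge0$ ghost solitons as the background. Take distinct numbers $p_j=\mu_j+i\nu_j$ with $\mu_j>0$, and a Hermitian $N\times N$ matrix $C>0$. Let $e$ be the row with entries
\[
e_j=\exp\theta_j,\qquad \theta_j=-p_jx-ip_j^2t+4p_j^3y .
\]
Then $|e_j|=\exp(-\mu_j(x-x_j))$, where $x_j=2\nu_jt+4(\mu_j^2-3\nu_j^2)y$. Put
\[
Q=\int_x^\infty e^*e\,dx'=(\bar e_j\Lambda_{jk}e_k),\quad
\Lambda_{jk}=\frac1{\bar p_j+p_k},\quad
\varepsilon=\max_j\exp(-\mu_j|x-x_j|).
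\]
The Gram matrix $\Lambda$ is positive. We use the classical binary Darboux transformation \cite{MS} in the following form. The pair
\begin{equation}\label{uN}
u_N=2\partial_x^2\ln\det(C+Q),\qquad v_N=2\partial_x\partial_t\ln\det(C+Q)
\end{equation}
satisfies KP-I. Its two linear equations are satisfied by the entries of $b$ and by $Tf$, where
\[
b=e(C+Q)^{-1},\qquad Tf=f-bh,\qquad h=\int_x^\infty e^*f\,dx' ,
\]
and $f$ is any \emph{free wave}, that is, an $x$-localized solution of $if_t=f_{xx}$, $f_y=-4f_{xxx}$.

We need bounds which hold on all of $\mathbb R^3$. At a given point let $z_k=1/e_k$ if $|e_k|>1$, and $z_k=e_k$ otherwise, so that $\max|z_k|=\varepsilon$. Let $D_1,D_2$ be diagonal, with $k$th entries $(z_k,1)$ in the first case and $(1,z_k)$ in the second. Then
\[
Z=D_1^*(C+Q)D_1=D_1^*CD_1+D_2^*\Lambda D_2
\]
is bounded above and below, and $\ln\det(C+Q)-\ln\det Z$ is linear in $x,y,t$. With $g_k=b_k\bar e_k$ and $\mathbf 1=(1,\dots,1)$ we have
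\[
b=\mathbf 1D_2Z^{-1}D_1^*,\qquad g=\mathbf 1D_2Z^{-1}D_2^* .
\]
At $z=0$, $D_1$ and $D_2$ are complementary projections commuting with $Z$, so $b=0$ there. Every derivative of $z_k$ is a constant multiple of $z_k$. It follows that
\begin{equation}\label{bd}
b,\;u_N,\;v_N=O(\varepsilon),\qquad g=O(1),
\end{equation}
together with all derivatives. The constants depend only on the $p_j$ and on bounds for $C^{\pm1}$.

We have $h_k=\bar e_k\int_0^\infty\exp(-\bar p_kr)f(x+r)\,dr$. By \eqref{bd}, $T$ is therefore bounded on $L^\infty$ and on $H^k$, uniformly in $y,t$, and both $T$ and $T^*$ preserve $\mathcal S$. From $\partial_x(C+Q)^{-1}=b^*b$ we get
\begin{gather}
\int_x^\infty b^*b=C^{-1}-(C+Q)^{-1},\label{bb}\\
\int_x^\infty|Tf|^2=\int_x^\infty|f|^2-h^*(C+Q)^{-1}h .\label{TT}
\end{gather}
The last term is $O(\|f\|_\infty^2)$ and vanishes as $x\to-\infty$. So $T$ is an isometry.

If $T^*\psi=0$, then $\psi=e\eta$ with $\eta=\partial^{-1}(b^*\psi)$. This gives $((C+Q)\eta)_x=0$, so $\psi$ is a linear combination of the $b_k$. Hence every $\psi\in\mathcal S$ has the form $ba+T(T^*\psi)$ with $a\in\mathbb C^N$. Applying this to $\phi(\cdot,s,0)$ and evolving, we find for the background \eqref{uN}
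\begin{equation}\label{dec}
\phi^s=b\,a(s)+Tf^s,\qquad \|Tf^s\|_\infty=O(|t|^{-1/2}).
\end{equation}
The vector $a(s)$ and the free wave $f^s$ depend smoothly on $s$. The bound is the free dispersive estimate, and is locally uniform in $s$ and $y$.

This background can be recognized from the boundary value of $u$. Call a solution \emph{uniform} if every $H^k$ norm of $u,v,\chi$ is bounded for $t\in\mathbb R$ and $y$ in compact sets. By \eqref{F}, \eqref{gam} and \eqref{sol}, $u-u_0$ and $v-v_0$ are the $x$- and $t$-derivatives of $-8\kappa\int_0^y\phi^s\overline{\chi^s}ds$. The $t$-derivatives can be removed with the two Schr\"odinger equations. So \eqref{dec}, \eqref{bd} and \eqref{boot} show that every solution with background \eqref{uN} is uniform. Conversely, for a uniform solution the energy estimates bound the $\chi^s$ of \eqref{inv} in $H^k$, uniformly in $t$. By \eqref{boot} its background is then uniform too.

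Let $\check u,\check v$ be the differences of two uniform KP-I solutions with $u_1=u_2$ on $y=0$. Eqs.~\eqref{sysa} give
\[
(\check u^2)_y=6(\check u\check v)_t-3(u_1+u_2)_x\check u^2+(\cdots)_x ,
\]
where the flux $(\cdots)$ is integrable in $x$. Put $E_n(y)=\iint\check u^2\sech(t/n)\,dx\,dt$. Since $\iint\check v^2\sech(t/n)\,dx\,dt=O(n)$, we get
\[
|E_n'|\le c\,(E_n+\sqrt{E_n/n})
\]
on compact $y$ intervals. Gronwall's inequality gives $E_n=O(1/n)$. Letting $n\to\infty$ yields $\check u=0$. Then $\check v_x=0$, so $\check v=0$. Together with Theorem 2 this proves the following.

\medskip\noindent
\textbf{Theorem 3.} \emph{For every $x$-localized $\chi_0$ there is exactly one uniform solution with}
\begin{equation}\label{ibvp}
u(x,0,t)=u_N(x,0,t),\qquad \chi(x,y,0)=\chi_0(x,y).
\end{equation}
\emph{Its background is $(u_N,v_N)$.}

\subsubsection{Multi-dromions}
Which of these solutions stay localized? We assume only that
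\begin{equation}\label{L1}
\sup_{t\ge0}\int|\chi(x,y,t)|\,dx<\infty\quad\text{for each }y .
\end{equation}
This holds whenever $\chi$ is bounded by finitely many exponential humps of fixed size and width, however they move.

Fix $y$, and put $\rho(s)=\|f^s\|$ and $S=\{x:|\chi|<1/n,\ \varepsilon<1/n\}$. The norms of $\chi$ and $b$ in $L^2(S)$ are $O(n^{-1/2})$ for $t\ge0$. The complement of $S$ has measure bounded in $t$, so \eqref{dec} gives $\|Tf^y\|_{L^2(S)}\to\rho(y)$ as $t\to\infty$. Take the $L^2(S)$ norm in \eqref{II} with $r=y$. Letting $t\to\infty$ and then $n\to\infty$, we obtain
\[
\rho(y)\le c\,\Big|\int_0^y\rho(s)\,ds\Big| ,
\]
with $c$ locally bounded in $y$. Hence $\rho\equiv0$ and $\phi^s=ba(s)$.

By \eqref{bb}, the kernel $\Omega$ now has finite rank. Put
\[
\Sigma=4\kappa\int_0^yaa^*ds,\quad \tilde C=C(C+\Sigma)^{-1}C,\quad \tilde a=C(C+\Sigma)^{-1}a .
\]
Since $\int b^*b=C^{-1}$, admissibility means $C+\Sigma>0$. The identity
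\[
\big[I+\Sigma\big(C^{-1}-(C+Q)^{-1}\big)\big](C+Q)=(I+\Sigma C^{-1})(\tilde C+Q)
\]
solves \eqref{I} and evaluates $F$, which is the determinant of the square bracket. The result is
\begin{equation}\label{md}
\begin{gathered}
u=2\partial_x^2\ln\det(\tilde C(y)+Q),\qquad \chi=e\,(\tilde C(y)+Q)^{-1}\tilde a(y),\\
\tilde C(y)=C-4\kappa\int_0^y\tilde a\tilde a^*\,ds>0 .
\end{gathered}
\end{equation}
Every smooth $\tilde a$ with $\tilde C>0$ occurs, namely for $a=C\tilde C^{-1}\tilde a$.

Applying \eqref{bd} and \eqref{bb} with $\tilde C(y)$ in place of $C$ gives \eqref{L1}, and also $m=\tilde a^*\tilde C^{-1}\tilde a$. If $\int m\,dy<\infty$, the argument for \eqref{apr} bounds $\tilde C^{\pm1}$ uniformly in $y$. We arrive at a classification.

\medskip\noindent
\textbf{Theorem 4.} \emph{A uniform solution of \eqref{ibvp} satisfies \eqref{L1} if and only if it has the form \eqref{md}. If in addition $\int m\,dy<\infty$, then on all of $\mathbb R^3$}
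\[
|\chi|\le c\,\sqrt{m(y)}\;\max_j\exp(-\mu_j|x-x_j|).
\]
\emph{In particular, if $m$ decays exponentially, then for some $c',\lambda>0$ and all $t$}
\[
|\chi|\le c'\sum_j\exp\big(-\lambda(|x-2\nu_jt|+|y|)\big).
\]

Formulas of the type \eqref{md} are known \cite{M89,CDM,TZ}. What Theorem 4 adds is that there are no other such solutions, together with the bound valid for all times. For $N=1$, with parameter $p_j$, Eq.~\eqref{md} gives
\begin{equation}\label{ind}
\mathcal D_j[\alpha,\delta]=\sqrt{\frac{\mu_j}2}\,\alpha(y)\,e^{i\operatorname{Im}\theta_j}
\sech\Big(\mu_j(x-x_j)-\delta-2\kappa\int_0^y|\alpha|^2ds\Big),
\end{equation}
where $\alpha=\tilde a/\sqrt{\tilde C}$ is an arbitrary function and $\delta=-\frac12\ln(2\mu_jC)$. This is the induced dromion, Eq.~(30) of \cite{SRL}.

\subsubsection{Resolution into Induced Dromions}
We return to arbitrary $\chi_0$ and assume that the velocities $2\nu_j$ are distinct. Fix $y$ and one of the limits $t\to\pm\infty$.

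First let $x-x_j$ stay bounded, and put $J=\{k:\pm(\nu_k-\nu_j)>0\}$ and $J'=J\cup\{j\}$. Then $|e_k|\to\infty$ for $k\in J$ and $e_k\to0$ for $k\notin J'$. By \eqref{bd}, $b_k\to0$ for $k\in J$ and $g_k\to0$ for $k\notin J'$. Up to $o(1)$, the columns of $b(C+Q)=e$ become
\begin{gather*}
\sum_{k\in J'}g_k\Lambda_{kl}=1\quad(l\in J),\qquad
\sum_{k\notin J}b_kC_{kl}=0\quad(l\notin J'),\\
\sum_{k\notin J}b_kC_{kj}+e_j\sum_{k\in J'}g_k\Lambda_{kj}=e_j .
\end{gather*}
The first two systems eliminate all unknowns except $b_j$. The last equation becomes $b_j(c_1+c_2|e_j|^2)=\text{const}\cdot e_j$, where $c_1,c_2>0$ are Schur complements in principal submatrices of $C$ and $\Lambda$. Using \eqref{bd} away from the $x_j$, we conclude that, in $L^2\cap L^\infty$,
\begin{equation}\label{bas}
b=\sum_j\beta_jw_j+o(1),\qquad
\beta_j=\sqrt{\frac{\mu_j}2}\,e^{i\operatorname{Im}\theta_j}\sech\zeta_j .
\end{equation}
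Here $\zeta_j=\mu_j(x-x_j)-\delta_j^\pm$. The rows $w_j$ and the real numbers $\delta_j^\pm$ depend only on the background and on the sign of $t$.

Keep $\zeta_j$ bounded and put $c_j(s)=w_ja(s)$. By \eqref{dec} and \eqref{bas}, $\phi^s=c_j(s)\beta_j+o(1)$. In $\Omega$, the cross terms between $b$ and $Tf^s$ tend to zero, because $b$ is bounded in $L^1$. By the polarized form of \eqref{TT}, we may replace $Tf^s$ by $f^s$ in the remaining radiation term. We then use the standard $L^2$ asymptotics of free waves, in which wave number $\xi$ travels with velocity $-2\xi$. Uniformly for $s,r$ between $0$ and $y$, this gives
\[
\Omega(s,r)\to q(s,r)+\vartheta\,\overline{c_j(s)}c_j(r),\qquad
\vartheta=\int_x^\infty|\beta_j|^2=\frac{1-\tanh\zeta_j}2,
\]
where
\[
q(s,r)=\sum_{k\in J}\overline{w_ka(s)}\,w_ka(r)
+\int_{\pm(\xi+\nu_j)<0}\overline{\hat f^s}\hat f^r\,d\xi .
\]
Here $\hat f^s$ is the unitary Fourier transform of $f^s$ at $y=t=0$. The kernel $q$ is smooth, Hermitian and independent of $y$.

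Since $K$ is semidefinite, $F$ lies between $1$ and $\det M$, and $\det M>0$ does not depend on $t$. The limiting determinant is therefore positive for every $\vartheta\in[0,1]$. Taking $\vartheta=0$, we see that
\begin{equation}\label{d}
d(r)+4\kappa\int_0^yd(s)q(s,r)\,ds=c_j(r)
\end{equation}
has a unique solution, which depends smoothly on $y$. Put $\ell(y)=4\kappa\int_0^yd\,\bar c_j\,ds$. The limiting determinant equals its value at $\vartheta=0$ times $1+\ell\vartheta$. So $\ell$ is real and $1+\ell>0$. Solving the limit of \eqref{I}, which is a rank one perturbation of \eqref{d}, we get
\[
\chi=\frac{d(y)\beta_j}{1+\ell\vartheta}+o(1)
=\sqrt{\frac{\mu_j}2}\,\alpha_j^\pm\,e^{i\operatorname{Im}\theta_j}
\sech\big(\zeta_j-\tfrac12\ln(1+\ell)\big)+o(1),
\]
with
\begin{equation}\label{alpha}
\alpha_j^\pm(y)=d(y)/\sqrt{1+\ell(y)} .
\end{equation}

To identify the shift, differentiate \eqref{d} in $y$ at fixed $r$, multiply by $\bar d(r)$ and integrate. Using the conjugate of \eqref{d} twice, we find
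\[
\int_0^y(\partial_yd)\,\bar c_j\,ds=-4\kappa\,d(y)\int_0^yq(y,r)\bar d(r)\,dr
=d(y)\big(\bar d(y)-\bar c_j(y)\big).
\]
Hence $\ell'=4\kappa|d(y)|^2$, and so
\[
\tfrac12\ln(1+\ell)=2\kappa\int_0^y|\alpha_j^\pm|^2ds .
\]
This is exactly the shift in \eqref{ind}.

Away from the $x_j$, Eqs.~\eqref{II}, \eqref{bd} and \eqref{dec} give $\chi=O(\varepsilon+|t|^{-1/2})$. Finally, Fatou's lemma on the disjoint neighbourhoods of the $x_j$ bounds the total mass of the limits by $m(y)$. This proves our last result.

\medskip\noindent
\textbf{Theorem 5.} \emph{Let the $\nu_j$ be distinct, and let $\chi_0$ be any $x$-localized function. For every $y$, the uniform solution of \eqref{ibvp} satisfies}
\[
\sup_x\Big|\chi-\sum_{j=1}^N\mathcal D_j[\alpha_j^\pm,\delta_j^\pm]\Big|\to0
\qquad\text{as }t\to\pm\infty .
\]
\emph{The amplitudes are given by \eqref{d} and \eqref{alpha}, and $\sum_j|\alpha_j^\pm(y)|^2\le m(y)$. Thus, if $\chi_0$ is exponentially localized in the plane, so is every emerging dromion.}
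\medskip

For $N=0$ the sum is empty, so without ghost solitons every short wave disperses.

\section{Conclusion}
We have reduced the $x$-localized solutions of the Mel'nikov equation, without omission, to the KP-I equation and linear equations. Any localized short wave can be prescribed initially, and it gives a global regular solution for both signs of $\kappa$. Over an $N$-soliton boundary, the determinants \eqref{md} exhaust the uniform solutions which stay localized. For distinct velocities, the short wave of every uniform solution resolves into the induced dromions of \cite{SRL}.

Theorems 1 and 2 allow any background, while Theorems 3--5 concern the backgrounds \eqref{uN}. The long time behaviour over other backgrounds, or with coinciding velocities, is not treated here.

\end{document}
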